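\documentclass[twocolumn,amsmath,amssymb,pra]{revtex4-1}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Free energy of warm dense matter without an exponential cost in the number of electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the free energy of $N$ interacting electrons in warm dense matter can be computed at a cost that is not exponential in $N$, without nodal restrictions or an extrapolation ansatz. For the uniform electron gas and for arbitrary ion snapshots with upper and lower density bounds, the free energy per electron follows from small periodic cells, with an error that depends on the cell size but not on $N$. Any fixed accuracy is thus reached, at any temperature, with a sign problem that is independent of $N$. For a fixed number of imaginary-time slices, we also give a deterministic algorithm that finds the total free energy to inverse-polynomial error in time $\exp[O(N^{2/3}\log^4N)]$. The results are analytical and asymptotic; no simulations are reported.
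\end{abstract}

\maketitle

In \emph{warm dense matter} (WDM), the Wigner-Seitz radius $r_s$ and the reduced temperature $\Theta$ are both near one, so that neither Coulomb coupling nor Fermi statistics is a small correction~\cite{review}. The free energy $F$ is the central quantity in this regime. It generates the equation of state, and its exchange--correlation part is the input to thermal density functional theory~\cite{Mermin,Groth}. Reliable values of $F$ are needed both for the uniform electron gas (UEG) and for electrons in the field of fixed ions.

Dornheim \emph{et al.}~\cite{source} showed how to obtain such values from \emph{ab initio} path integral Monte Carlo (PIMC) simulations. Their extended $\eta$-ensemble yields the free energy of the interacting Bose system, and the average sign $S$ supplies the remainder,
\begin{equation}\label{eq:source}
F=F_\textnormal{Bose}-\beta^{-1}\log S\ ,
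\end{equation}
where $\beta=1/T$. The method is exact, but it inherits the fermion sign problem~\cite{Troyer}. Since $S$ decays exponentially with $N$ and has to be resolved, the cost is $e^{cN}$ even if only $F/N$ is wanted.

Later work has extrapolated the sign from fictitious identical particles~\cite{Xiong,xiF} and reached $N=1000$ at $\Theta=1$~\cite{Svensson}. This extrapolation is empirical, and such continuations are limited by zeros of the partition function~\cite{He}. To our knowledge, neither it nor the pseudo-fermion method~\cite{pseudo} has an error bound. Rigorous algorithms, on the other hand, concern other models. Weakly interacting lattice fermions can be treated in polynomial time~\cite{Chen}. For local Hamiltonians on $n$ modes with extensive interaction strength, Guo \emph{et al.}~\cite{Guo} recently estimated the partition function in time $2^{O(n/(\log n)^{1/4})}$. For bounded-range lattice models, shifted cuts give the energy or free energy per site in polynomial time~\cite{Bansal,Guo}. These results do not cover the singular, long-ranged Coulomb interaction in the continuum. The quantum algorithm of Ref.~\cite{Becker} does, but for distinguishable particles and conditional on a spectral gap.

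In this Letter, we remove the exponential dependence on $N$ for Coulomb-interacting electrons, with proofs that hold at every coupling strength and temperature. We obtain three results: i) a bound on the finite-size error of the periodic UEG; ii) an estimator for the free energy per electron of an ion snapshot, whose sign problem depends on the requested accuracy but not on $N$; iii) an algorithm for the total free energy of the discretized path integral, whose cost is exponential only in the cross section of the system, up to logarithms.

\textbf{Idea.} We consider $N$ unpolarized electrons in a periodic cube $\T$ of side $L$, with the Ewald Hamiltonian and Madelung terms of Refs.~\cite{source,Fraser}. The neutralizing charge $b$ is either uniform or a set of fixed point nuclei with positive integer charges. Our only assumption is that there are constants $a,q_-,q_+>0$ with
\begin{equation}\label{eq:density}
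q_-\le b(A)\le q_+\quad\text{for every cube $A$ of side $a$.}
\end{equation}
No order, gap, or decay of correlations is assumed. Constants $C$ depend only on $a$, $q_\pm$, and $T$ unless stated otherwise.

For a point $y$, we take the nuclei in the cube of side $\ell$ with corner $y$, repeat them periodically, and add the neutralizing number of electrons. This is an ordinary small PIMC problem, and Eq.~(\ref{eq:source}) gives its free energy $F_y$. With $J$ independent, uniformly random corners, we propose
\begin{equation}\label{eq:estimator}
F_\textnormal{est}=E_b+\frac{L^3}{\ell^3}\,\frac1J\sum_{j=1}^J\left(F_{y_j}-E_{y_j}\right)\ .
\end{equation}
Here $E_b$ is the explicit short-range ionic energy of Eq.~(\ref{eq:Eb}), and $E_y$ is the same quantity for the cell.

Fragment approximations are long established~\cite{Yang}; the difficulty is to bound their error. A cube cut from the system carries electric flux through its faces, and the associated energy can be proportional to its volume. We therefore empty a thin corridor along the faces and refill it with electrons that absorb the flux. This adapts the screening method for classical Coulomb gases~\cite{RS,AS}. For quantum particles, the flux is a fluctuating operator, and a sharp measurement of it would cost infinite kinetic energy. We measure it unsharply on large patches, which is enough for screening and costs only a small fraction of the energy and entropy. The screened cubes can then be moved between the large system and the small cells.

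The total free energy requires a second idea. Because of the sign cancellations, individual path weights must be exponentially accurate. The potential need not be, since the partition function is monotone in it. We replace the potential by a multipole approximation~\cite{FMM} and sum the resulting paths without sampling. Every relevant path configuration can be cut recursively by planes that meet only about $N^{2/3}$ beads and links, so the sum can be built up from partial sums over boxes. This follows the separator method for graphs and tensor networks~\cite{LT,MS}, and is related in spirit to multilevel blocking~\cite{Mak}. Here the cuts have to depend on the configuration.

\textbf{Results.} All proofs are given in the Supplemental Material. We begin with the UEG.

\emph{Theorem 1. For all $r_s,\Theta>0$, the free energy per electron of the periodic UEG has a limit $f_\infty$, and}
\begin{equation}\label{eq:UEG}
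|F/N-f_\infty|\le C\,N^{-2/15}\ .
\end{equation}

Thus one simulation with $O(\epsilon^{-15/2})$ electrons determines the free energy per electron of every larger system to accuracy $\epsilon$. The existence of thermodynamic limits is known for jellium~\cite{LN}, crystals~\cite{Fefferman,HLS}, and stationary random nuclei~\cite{BL}. We are not aware of an earlier rate for Ewald cells at $T>0$, or of a corresponding statement for an individual disordered snapshot, which is our second result.

\emph{Theorem 2. For every snapshot obeying Eq.~(\ref{eq:density}) and all $C\le\ell\le L$,}
\begin{equation}\label{eq:main}
\Big|F-E_b-\frac1{\ell^3}\int_\T\!dy\,(F_y-E_y)\Big|\le C\,N\,\ell^{-2/7}\ .
\end{equation}
\emph{Consequently, Eq.~(\ref{eq:estimator}) gives $F/N$ to accuracy $\epsilon$, with probability at least $1-p$, from $J=O(\epsilon^{-2}\log(2/p))$ cells of $m=O(\epsilon^{-21/2})$ electrons each. Every cell has $S\ge e^{-Cm}$. Without any assumption on Monte Carlo ergodicity, the cells can be solved in total time $Je^{O(m\log m)}$.}

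The only work that grows with $N$ is the $O(N)$ effort to sort the nuclei and evaluate $E_b$. Theorems 1 and 2 concern the exact continuum free energy, with unregularized Coulomb forces and no factorization error.

Finally, we turn to the quantity that a PIMC simulation with $P$ primitive factors estimates,
\begin{equation}\label{eq:ZP}
Z_P=\Tr\big(e^{-\beta K/P}e^{-\beta V/P}\big)^P\ ,
\end{equation}
where $K$ and $V$ are the kinetic and potential energy. For point nuclei, $Z_P$ diverges unless the electron--ion attraction is regularized. We assume that its short-range part [$v$ in Eq.~(\ref{eq:H})] is replaced by a nonnegative, efficiently computable function with bounded values and gradient. No modification is needed for the UEG.

\emph{Theorem 3. Fix $P$ and $\gamma>0$, and assume Eq.~(\ref{eq:density}). A deterministic algorithm computes $\log Z_P$ to additive error $N^{-\gamma}$ in time}
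\begin{equation}\label{eq:time}
\exp\big[O(N^{2/3}\log^4N)\big]\ .
\end{equation}

This replaces the cost $e^{cN}$ of Eq.~(\ref{eq:source}) for the same quantity. The precision is sufficient for differences of order one, such as chemical potentials.

\textbf{Discussion.} We have shown that the exponential cost of direct fermionic PIMC is not intrinsic to the free energy of WDM. At fixed accuracy per electron, the sign problem is confined to cells of fixed size. For the total free energy at fixed $P$, the exponent drops from $N$ to $N^{2/3}\log^4N$. Neither statement conflicts with worst-case hardness~\cite{Troyer}: the first allows an extensive error, and the second is still superpolynomial.

These are statements about scaling, and we claim no speedup at presently simulated sizes. We have not evaluated the constants, and the rate in Eq.~(\ref{eq:UEG}) is much slower than the decay seen in practice~\cite{Svensson}. The constants also grow if a snapshot has large voids or dense clusters. Theorem 3 needs memory comparable to its running time, its exponent depends on $P$, and it does not cover the pair approximation used for hydrogen in Ref.~\cite{source}.

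Two questions stand out. The first is whether the error in Eq.~(\ref{eq:main}) can be reduced to the surface order $N/\ell$, as has been achieved for classical Coulomb gases~\cite{AS}. The second is whether Eq.~(\ref{eq:time}) survives the limit $P\to\infty$. Meanwhile, Eq.~(\ref{eq:estimator}) can be tested with existing codes, and it offers a route to reference free energies for snapshots that are too large for direct simulation.

\onecolumngrid
\section*{Supplemental Material}

\section{Ewald splitting and stability}\label{sec:setup}

We measure lengths in units of $8a$ and energies in units of $e^2/8a$, so that $K=-\kappa\sum_i\nabla_i^2$ with a constant $\kappa$. The lengths $L,\ell,\lambda$ are taken larger than a constant, and $C,c>0$ may change from line to line. In Secs.~\ref{sec:setup}--\ref{sec:proofs} we include all spin sectors. Every spin multiplet has a member with minimal $|N^\uparrow-N^\downarrow|$, so this changes $F$ by at most $T\log(N+1)$, which is below all stated errors.

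Let $\zeta$ be a smooth radial probability density that is positive exactly for $|x|<1/2$. By Eq.~(\ref{eq:density}), the smeared background $n=\zeta*b$ obeys $0<n_-\le n\le n_+$ and $|\nabla n|\le C$. The constants can be chosen to hold for all periodized cells as well, because any cube of side $2a$ in such a cell contains one original cube of side $a$ and is covered by 64 of them.

For a function $f$ of zero mean on a box $B$, or on $B=\T$, define
\begin{equation}\label{eq:norm}
\|f\|_B^2=\min_{\nabla\cdot D=f}\int_B|D|^2=\sup_\varphi\frac{(\int_Bf\varphi)^2}{\int_B|\nabla\varphi|^2}\ .
\end{equation}
For a box, the field $D$ has zero flux through the faces and can be extended by zero. Hence $\|\sum_jf_j\|_\T^2\le\sum_j\|f_j\|_{B_j}^2$ for disjoint boxes. The $L^2$ norm is written $\|f\|_2$.

Let $\zeta_j$ be the $j$-fold convolution of $\zeta$, $u_j=|x|^{-1}-\zeta_j*|x|^{-1}$, and $c_j=(\zeta_j*|x|^{-1})(0)$. By Newton's theorem, $0\le u_j\le|x|^{-1}$, and $u_j=0$ for $|x|\ge j/2$. The zero-mean Ewald potential satisfies $\psi=\zeta_j*\psi+u_j-L^{-3}\int u_j$. We insert this with $j=2,3,4$ in the electron--electron, electron--ion, and ion--ion terms. The constants cancel because $\int u_j\propto j$. The full Hamiltonian becomes $H+E_b$, with
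\begin{gather}
H=K+U+W\ ,\qquad U=U_{ee}-\sum_iv(x_i)\ ,\qquad W=2\pi\|\zeta*(n-\rho_X)\|_\T^2\ ,\label{eq:H}\\
E_b=\frac12\sum_{k\ne l}z_kz_l\,u_4(I_k-I_l)-\frac{c_2}2N-\frac{c_4}2\sum_kz_k^2\ .\label{eq:Eb}
\end{gather}
Here $U_{ee}=\sum_{i<j}u_2(x_i-x_j)$, $v=u_3*b\ge0$, $\rho_X=\sum_i\delta_{x_i}$, and the nuclei have positions $I_k$ and charges $z_k$. For the UEG, $E_b=N(n\int u_4-c_2)/2$. We write $\tilde F=F-E_b$. By the Gibbs principle, $\tilde F$ is the minimum of $\cA(\Gamma)+\av W$ over $N$-electron states, where
\begin{equation}
\cA(\Gamma)=\Tr(K+U)\Gamma-T\cS(\Gamma)
\end{equation}
and $\cS$ is the von Neumann entropy.

We need two elementary estimates. First, any $m$-electron state supported in an open set $A$ obeys
\begin{equation}\label{eq:stab}
\cA(\Gamma)\ge\tfrac12\av K+\av{U_{ee}}-C(|A|+m)\ .
\end{equation}
Indeed, the local Hardy inequality gives $\int u_3(x-y)|f|^2dx\le\int_{|x-y|<2}(\eta|\nabla f|^2+C_\eta|f|^2)$ for any $\eta>0$. Integrating over $b(dy)$ yields $\sum_iv(x_i)\le K/4+Cm$. Moreover, $\av K/4-T\cS$ is at least the ideal grand potential in $A$ at zero chemical potential. This is at least $-2T\Tr e^{\beta\kappa\nabla_A^2/4}\ge-C|A|$, since the Dirichlet heat kernel is bounded by the periodic one.

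Second, let $B$ be a box with all sides between $s$ and $2s$. Suppose that $f=\sum_kf_k$ has zero mean, and that each of the at most six terms is supported in an axis-parallel slab of thickness $d_k$. Then
\begin{equation}\label{eq:slab}
\|f\|_B^2\le Cs\sum_kd_k\|f_k\|_2^2\ .
\end{equation}
To see this, take $\varphi$ with zero mean in Eq.~(\ref{eq:norm}). Along each line normal to the slab, $\sup\varphi^2\le C\int(\varphi^2/s+s\varphi'^2)$. Poincar\'e's inequality then bounds the integral of $\varphi^2$ over the slab by $Cd_ks\int_B|\nabla\varphi|^2$, and Cauchy--Schwarz gives Eq.~(\ref{eq:slab}).

\section{Screened blocks and the upper bound}\label{sec:upper}

Fix $\lambda\le L$, and set
\begin{equation}
w=\lambda/\lceil\lambda^{2/5}\rceil\asymp\lambda^{3/5}\ ,\qquad\delta=w/\lambda\asymp\lambda^{-2/5}\asymp w^{-2/3}\ .
\end{equation}
Let $Q$ be a cube of side $\lambda$, and let $d(x)$ be the distance from $x$ to its complement. With the ramps $r_j=\min\{1,\max\{0,d-w-j\}\}$, define
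\begin{equation}
\theta=1-r_1\ ,\qquad\alpha_Q=\sin(\pi r_3/2)\ ,\qquad\chi=r_5\ .
\end{equation}
These will cut off the corridor electrons, the original electrons, and the field, respectively.

Divide $Q$ into grid cubes of side $w$, and call those in the second layer, $w\le d\le2w$, \emph{patches}. For each patch $p$, choose a cube $p'$ of the outer layer that shares a face with it. The boxes $B_p=p\cup p'$ are disjoint. Let $t_p$ be a rescaled copy of a fixed smooth probability density, supported in the concentric cube of side $w/2$ inside $p'$.

A \emph{block} in $Q$ consists of an $m$-electron state $\Gamma$ supported in $\{d>w+3\}$, for some $m\ge0$, and of numbers $|a_p|<c_0w^3$ such that
\begin{equation}
\nu_X=(1-\theta^2)\,n-\sum_pa_pt_p-\rho_X
\end{equation}
has total charge zero. We fix $c_0$ so that $|\sum_pa_pt_p|\le n_-/2$. The \emph{value} of the block is $\cA(\Gamma)+2\pi\av{\|\zeta*\nu_X\|_Q^2}$. We define
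\begin{equation}
G(Q)=\min\big\{\text{infimum of the values of all blocks in }Q,\ C_1\lambda^3\big\}\ ,
\end{equation}
with $C_1$ fixed below. Importantly, $G(Q)$ depends only on the nuclei inside $Q$. Neutrality gives $m\le C\lambda^3$, so $|G(Q)|\le C\lambda^3$ by Eq.~(\ref{eq:stab}). As the bounds on $a_p$ are strict, $G$ is upper semicontinuous in the position of $Q$, and hence measurable.

\emph{Lemma 1. For disjoint cubes $Q_j\subset\T$ of side $\lambda$ that leave a volume $r$ uncovered,}
\begin{equation}
\tilde F\le\sum_jG(Q_j)+C(\delta L^3+r)\ .
\end{equation}

\emph{Proof.} Place blocks in some of the cubes. Set $g=\theta^2n+\sum_pa_pt_p$ in these cubes and $g=n$ elsewhere, and let $R$ be the support of $g$. Both $g$ and $|\nabla\sqrt g|$ are bounded by $C$. Moreover, $M=\int g=N-\sum_jm_j$ is an integer.

We fill $R$ with $M$ electrons of mean density $g$. Let $\Pi$ project onto the plane waves with $|k|\le k_0$, where the constant $k_0$ ensures $\Pi(x,x)\ge\max g$. The spin-polarized one-body density matrix
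\begin{equation}
\gamma(x,y)=\sqrt{g(x)}\,\frac{\Pi(x,y)}{\Pi(0,0)}\,\sqrt{g(y)}
\end{equation}
satisfies $0\le\gamma\le1$ and has density $g$. Its kinetic energy is at most $\kappa\int(|\nabla\sqrt g|^2+k_0^2g)\le C|R|$. Lieb's variational principle~\cite{Lieb} states that, for $0\le\gamma\le1$ with integer trace $M$ and a pair potential $\phi\ge0$, there is an $M$-fermion state with one-body density matrix $\gamma$ whose interaction energy is at most the Hartree--Fock value. In particular, this energy is at most $\frac12\iint g\phi g$. We take $\phi=u_2+\zeta_2*\psi+\|\zeta_2*\psi\|_\infty$, where the last term is bounded uniformly in $L$. Since $M$ is fixed, the constant and the self-energies contribute only $O(M)$ to the difference from the Hartree energy. The filling state therefore obeys
\begin{equation}
\av{U_{ee}}+2\pi\av{\|\zeta*(g-\rho_\textnormal{fill})\|_\T^2}\le\frac12\iint g\,u_2\,g+CM\le C|R|\ .
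\end{equation}

Now take the antisymmetrized product of the filling state and the block states. Their supports are at least unit distance apart, so $K$, $U$, and $\cS$ are additive. The total charge in $W$ is $\sum_j\nu_j+(g-\rho_\textnormal{fill})$. The last term is independent of the others and has zero expectation, so its cross terms vanish. Dropping $-v$ and $-T\cS$ for the filling state, we find that $\tilde F$ is at most the sum of the block values plus $C_1|R|$. This defines $C_1$.

Leave the cubes with $G=C_1\lambda^3$ without a block, and optimize the other blocks. Each block contributes at most $Cw\lambda^2=C\delta\lambda^3$ to $|R|$, which proves the lemma. $\square$

Using no blocks gives $\tilde F\le CL^3$. Let $D$ be the minimizing field in $W$, so that $W=2\pi\int|D|^2$. By Eq.~(\ref{eq:stab}), the Gibbs state satisfies $\av{U_{ee}+W}\le CL^3$, and therefore
\begin{equation}\label{eq:apriori}
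\Big\langle\int_\T e\Big\rangle\le CL^3\ ,\qquad e=1+|D|^2+(\zeta*\rho_X)^2\ .
\end{equation}
For the last term, note that $\int(\zeta*\rho_X)^2$ is bounded by $C$ times the sum of the squared occupation numbers of small grid cubes. This sum is at most $C(N+U_{ee})$.

\section{Unsharp flux measurement and the lower bound}\label{sec:lower}

Let $k=\lfloor L/\lambda\rfloor$ and $r=L^3-k^3\lambda^3$. Consider a $k\times k\times k$ array of cubes of side $\lambda$, shifted by a uniformly random vector. An overline denotes the average over this shift.

\emph{Lemma 2.} $\ \overline{\sum_QG(Q)}\le\tilde F+C(\delta L^3+r)$.

\emph{Proof.} We fix the shift and convert the Gibbs state into blocks.

\emph{(a) Localization.} Set $\alpha_0=(1-\sum_Q\alpha_Q^2)^{1/2}$ and $A_0=\{\alpha_0>0\}$, so that $|A_0|\le C\delta L^3+r$. As in Ref.~\cite{HLS}, we apply to every electron the isometry $f\mapsto(\alpha_0f,(\alpha_Qf)_Q)$. This gives each electron a label, either $0$ or a cube $Q$. The resulting state $\Gamma$ has the same entropy and the same distribution of unlabeled positions as the Gibbs state.

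For real multipliers with $\sum_\omega M_\omega^2=1$, the IMS localization formula reads
\begin{equation}\label{eq:IMS}
\sum_\omega M_\omega KM_\omega=K+\kappa\sum_{\omega,i}|\nabla_iM_\omega|^2\ .
\end{equation}
Labeling thus raises the kinetic energy by at most $CN_0$, where $N_0$ is the mean number of electrons in $A_0$.

Let $\rho_Q$ be the density of the $m_Q$ electrons with label $Q$, and define
\begin{equation}\label{eq:h}
h_Q=\zeta*\big[(1-\theta^2)n-\rho_Q\big]-\nabla\cdot(\chi D)\ ,\qquad q_p=\int_ph_Q\ .
\end{equation}
All electrons with $d\ge w+4$ have label $Q$, and $\nabla\cdot D=\zeta*(n-\rho_X)$. Hence $h_Q$ is supported in the thin shell $w\le d\le w+6$, where $h_Q^2\le Ce$. This shell meets each patch in at most three slabs of thickness 6. It follows that
\begin{equation}\label{eq:q}
q_p^2\le Cw^2\int_ph_Q^2\ ,\qquad\sum_{p\subset Q}q_p=\int h_Q=\int(1-\theta^2)n-m_Q\ .
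\end{equation}

\emph{(b) Measurement.} Let $\Phi(t)=\cos(\pi t/2)$ for $|t|\le1$ and $\Phi=0$ otherwise, and put $\sigma=w^{4/3}$. We measure all $m_Q$ sharply and all $q_p$ with resolution $\sigma$. An outcome is a list of integers $\omega=((m_Q),(s_p))$, with multiplier
\begin{equation}
M_\omega=\mathbf 1_{(m_Q)}\prod_p\Phi(q_p/\sigma-s_p)\ ,\qquad\sum_\omega M_\omega^2=1\ .
\end{equation}
It has probability $P_\omega=\Tr M_\omega^2\Gamma$ and leaves the state $\Gamma_\omega=M_\omega\Gamma M_\omega/P_\omega$. Expectations of functions of position are unchanged on average over $\omega$.

By Eq.~(\ref{eq:IMS}), the kinetic cost is $(\kappa\pi^2/4\sigma^2)\sum_{i,p}\av{|\nabla_iq_p|^2}$. In Fourier space one finds $\|\nabla_iD\|_2\le\|\zeta\|_2$, so that $\sum_Q\|\nabla_ih_Q\|_2^2\le C$. Cauchy--Schwarz on the disjoint patches gives $\sum_p|\nabla_iq_p|^2\le Cw^2$. The kinetic cost is therefore at most $CNw^2/\sigma^2\le C\delta L^3$.

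For the entropy, write $\Gamma=\sum_\omega\Gamma^{1/2}M_\omega^2\Gamma^{1/2}$. Each term has the same nonzero spectrum as $P_\omega\Gamma_\omega$. The standard upper bound on the entropy of a mixture gives
\begin{equation}
\cS(\Gamma)\le\mathcal H+\sum_\omega P_\omega\cS(\Gamma_\omega)\ ,\qquad\mathcal H=-\sum_\omega P_\omega\log P_\omega\ .
\end{equation}
An integer random variable $s$ has entropy at most $1+\mathbb E|s-s_0|$ for any real $s_0$, by comparison with the distribution proportional to $e^{-|s-s_0|}$. We apply this to each $s_p$, using $|s_p|\le1+|q_p|/\sigma$, and to each $m_Q$, using Eq.~(\ref{eq:q}). Since $\int|h_Q|\le C\lambda^2+\|h_Q\|_2^2$, we obtain $\mathcal H\le C\sum_Q(\lambda^2+\av{\|h_Q\|_2^2})$.

In $\Gamma_\omega$, each label has a fixed electron number. The state thus lives on a tensor product and has marginals $\Gamma_{\omega,Q}$ and $\Gamma_{\omega,0}$. We use subadditivity of the entropy, drop the repulsion $u_2\ge0$ between different labels, and bound $\cA(\Gamma_{\omega,0})$ by Eq.~(\ref{eq:stab}). This yields
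\begin{equation}\label{eq:book}
\sum_\omega P_\omega\sum_Q\cA(\Gamma_{\omega,Q})+\av W\le\tilde F+C\Big(\delta L^3+r+N_0+\sum_Q\av{\|h_Q\|_2^2}\Big)\ .
\end{equation}

\emph{(c) Screening.} Let $\av\cdot_\omega$ denote expectations in $\Gamma_\omega$, and let $\Sigma_Q$ be the part of $Q$ with $d\le2w$. We claim that, for every $\omega$ and $Q$,
\begin{equation}\label{eq:claim}
G(Q)\le\cA(\Gamma_{\omega,Q})+\Big\langle2\pi(1+\delta)\int_Q|D|^2+C\int_{\Sigma_Q}|D|^2+Cw\|h_Q\|_2^2\Big\rangle_\omega+C\delta\lambda^3\ .
\end{equation}

Suppose first that $\av{\|h_Q\|_2^2}_\omega\le cw^4$, with $c$ small. Choose $a_p=\av{q_p}_\omega$. By Eq.~(\ref{eq:q}), $|a_p|<c_0w^3$, and $\sum_pa_p=\sum_pq_p$ holds in every configuration because $m_Q$ is fixed. Hence $\Gamma_{\omega,Q}$ and the $a_p$ form a block. The measurement also guarantees $|q_p-a_p|\le2\sigma$. By Eq.~(\ref{eq:h}),
\begin{equation}\label{eq:split}
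\zeta*\nu_X=\nabla\cdot(\chi D)+\sum_p\big(h_Q\mathbf 1_p-q_p\,\zeta*t_p\big)+\sum_p(q_p-a_p)\,\zeta*t_p\ .
\end{equation}
Each term of the first sum is neutral and supported in $B_p$, and $\|\zeta*t_p\|_2^2\le Cw^{-3}$. Equations~(\ref{eq:slab}) and (\ref{eq:q}) bound its squared $B_p$-norm by $Cw\int_ph_Q^2$. The first sum is therefore the divergence of a field $D_1$ supported in $\Sigma_Q$, with $\int|D_1|^2\le Cw\|h_Q\|_2^2$. Consequently,
\begin{equation}
\int|\chi D+D_1|^2\le\int_Q|D|^2+\int_{\Sigma_Q}|D|^2+Cw\|h_Q\|_2^2\ .
\end{equation}
The second sum in Eq.~(\ref{eq:split}) is neutral and supported in six slabs of thickness $w$. By Eq.~(\ref{eq:slab}), its squared $Q$-norm is at most
\begin{equation}
C\lambda w\,(\lambda/w)^2\sigma^2w^{-3}=C\lambda^3w^{-4/3}\le C\delta^2\lambda^3\ .
\end{equation}
The inequality $\|f+f'\|^2\le(1+\delta)\|f\|^2+(1+\delta^{-1})\|f'\|^2$ now gives Eq.~(\ref{eq:claim}).

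Suppose instead that $\av{\|h_Q\|_2^2}_\omega>cw^4$. Then $\lambda^3\le Cw^5\le Cw\av{\|h_Q\|_2^2}_\omega$. Equation~(\ref{eq:q}) also gives $m_Q\le C\lambda^3+\av{\|h_Q\|_2^2}_\omega$. By Eq.~(\ref{eq:stab}),
\begin{equation}
G(Q)\le C_1\lambda^3\le\cA(\Gamma_{\omega,Q})+Cw\av{\|h_Q\|_2^2}_\omega\ ,
\end{equation}
which again implies Eq.~(\ref{eq:claim}).

\emph{(d) Averaging.} We sum Eq.~(\ref{eq:claim}) over $Q$, average over $\omega$, and insert Eq.~(\ref{eq:book}). With $\delta\av W\le C\delta L^3$, this gives
\begin{equation}
\sum_QG(Q)\le\tilde F+C\Big(\delta L^3+r+N_0+\sum_Q\Big\langle\int_{\Sigma_Q}|D|^2+w\|h_Q\|_2^2\Big\rangle\Big)\ .
\end{equation}
By Eq.~(\ref{eq:apriori}), any set $A$ that moves with the array satisfies $\overline{\av{\int_Ae}}\le C|A|$. Hence $\overline{\av{\int_{\Sigma_Q}|D|^2}}\le Cw\lambda^2$ and $\overline{\av{\|h_Q\|_2^2}}\le C\lambda^2$. Likewise, $\overline{N_0}\le C|A_0|$. Since $k^3w\lambda^2\le\delta L^3$, the lemma follows. $\square$

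\section{Proof of Theorems 1 and 2}\label{sec:proofs}

Let $Q_z$ be the cube of side $\lambda$ with corner $z$. Averaging Lemma 1 over the shift, and using Lemma 2 and $|G|\le C\lambda^3$, we obtain
\begin{equation}\label{eq:local}
\bigg|\frac{\tilde F}{L^3}-\frac1{L^3}\int_\T dz\,\frac{G(Q_z)}{\lambda^3}\bigg|\le C\Big(\lambda^{-2/5}+\frac r{L^3}\Big)\ .
\end{equation}
Here $r/L^3\le3\lambda/L$, and $r=0$ if $\lambda=L$.

For the UEG, $G$ does not depend on $z$. Apply Eq.~(\ref{eq:local}) to a system of side $\ell$ with $\lambda=\ell$, and then to systems with $L\to\infty$ at the same $\lambda$. Every limit point of $\tilde F/L^3$ lies within $C\ell^{-2/5}$ of the value at side $\ell$. As $\ell$ is arbitrary, the limit exists. Since $E_b/N$ is constant and $\ell\propto N^{1/3}$, this proves Theorem 1; the finitely many small $N$ are absorbed into $C$.

For a snapshot, apply Eq.~(\ref{eq:local}) with $\lambda=\ell^{5/7}$ to the full system and to each cell. All errors are $O(\ell^{-2/7})$ per volume. A cube that does not cross the faces of the cell contains the same nuclei as in the full system, and so has the same $G$. The other cubes make up a fraction of at most $3\lambda/\ell=3\ell^{-2/7}$. After averaging over $y$, all positions $z$ in the full system have equal weight. This proves Eq.~(\ref{eq:main}).

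Now choose $\ell=C\epsilon^{-7/2}$; if this exceeds $L$, the system itself serves as the only cell. Each cell has $m\asymp\ell^3$ electrons and $|F_y-E_y|\le C\ell^3$, so Hoeffding's inequality gives the stated $J$. For the sign, $H\ge K/2-Cm$ holds for bosons as well. Bounding the ideal Bose partition function by the grand-canonical one at fugacity $1/2$ gives $Z_\textnormal{Bose}\le e^{Cm}$. Together with $Z\ge e^{-Cm}$, this yields $S\ge e^{-Cm}$.

It remains to solve a cell without assumptions on sampling. Hardy's inequality gives $\|(U+W)(K+1)^{-1/2}\|\le A$ with $A=m^{O(1)}$. Let $\Pi$ project onto $K\le E$, where $E=m^{O(1)}$ is sufficiently large and at least $8mA^2$. Cauchy--Schwarz for the off-diagonal blocks gives
\begin{equation}
H\ge H'=\Pi\Big(H-\frac{K+1}m\Big)\Pi+\Pi^\perp\big(H-mA^2\big)\Pi^\perp\ge\tfrac58K-Cm\ .
\end{equation}
The free energy of $H'$ is at most $Cm$. As in Eq.~(\ref{eq:stab}), its Gibbs state thus has $\av K\le Cm$. By the Gibbs principle, removing the term $(K+1)/m$ raises the free energy by at most $C$. The second block contributes at most $e^{Cm-3\beta E/8}$ to the partition function, which is negligible.

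The free energy of $\Pi H\Pi$ on the range of $\Pi$ therefore exceeds $\tilde F$ by at most $C$, and it is at least $\tilde F$ by the variational principle. This error is much smaller than $\epsilon m$. In a basis of plane-wave determinants, $\Pi H\Pi$ is an explicit matrix of dimension $e^{O(m\log m)}$, and diagonalizing it completes the proof of Theorem 2. $\square$

\section{Proof of Theorem 3}

Constants may now depend on $P$, $\gamma$, and the bounds on $v$. We drop the constant $E_b$, write $V=U+W$ and $\tau=\beta/P$, and fix $N^\uparrow$ and $N^\downarrow$.

\subsection{Regular configurations}

A configuration consists of bead positions $X_1,\dots,X_P$ and of spin-preserving bijections between consecutive slices, whose pairs we call links. Its weight is
\begin{equation}
(-1)^{N-\#\textnormal{loops}}\prod_\textnormal{links}k(\Delta)\prod_{j=1}^Pe^{-\tau V(X_j)}\ .
\end{equation}
Here $\Delta$ is the shortest periodic displacement along a link, and $k(\Delta)\le Ce^{-c|\Delta|^2}$ is the periodic free propagator. Including the factor $(N^\uparrow!N^\downarrow!)^{-P}$, the set of all configurations has measure $L^{3NP}=e^{O(N\log N)}$. The modulus of the weight is at most $e^{CN-cI}$, where
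\begin{equation}
I=\sum_\textnormal{links}|\Delta|^2+\sum_j(U_{ee}+W)(X_j)\ .
\end{equation}
On the other hand, the Golden--Thompson inequality in the form $\Tr(e^{-\tau K}e^{-\tau V})^P\ge\Tr e^{-\beta H}$~\cite{Araki}, together with Lemma 1 without blocks, gives $Z_P\ge e^{-CN}$.

Set $\Lambda=C_2N\log N$ with $C_2$ large, and call a configuration \emph{regular} if $I\le\Lambda$. Omitting any set of irregular configurations changes $Z_P$ by a relative amount of at most $e^{-N}$. For the same reason, we may replace $u_2$ by $\min\{u_2,2\Lambda\}$. The potential then has Lipschitz constant $N^{O(1)}$.

\subsection{Reduction to a finite sum}

Subdivide $\T$ dyadically down to \emph{leaves} with side between 1 and 2. Up to a constant and one-body terms, $V$ is a sum of capped Ewald pair potentials. As in the fast multipole method~\cite{FMM}, a pair of points either lies in equal or adjacent leaves, or belongs to a unique pair of \emph{partners}. These are nonadjacent dyadic cubes of equal size with adjacent parents.

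On a pair of partners, $\psi(x-y)$ is analytic and bounded in a complex neighborhood of width proportional to their side. Its Chebyshev expansion of degree $O(\log N)$ in each coordinate therefore reaches any prescribed error $N^{-O(1)}$~\cite{Trefethen}. We also round all positions to the centers of a fine grid of spacing $N^{-O(1)}$ that refines the leaves, and round the Chebyshev polynomials to $O(\log N)$ bits. This gives a potential
\begin{equation}
V'=\textnormal{one-body terms}+\textnormal{terms in equal or adjacent leaves}+\sum_{\textnormal{partners }A,A'}\mu_A^{\mathsf T}\,\mathsf K_{AA'}\,\mu_{A'}\ ,
\end{equation}
which differs uniformly from the capped $V$ by at most $N^{-\gamma}/4\beta$. The \emph{moments} $\mu_A$ are sums over the beads in $A$. Each consists of $O(\log^3N)$ integers of $O(\log N)$ bits.

Since $Z_P=\Tr(e^{-\tau K/2}e^{-\tau V}e^{-\tau K/2})^P$ is the trace of a power of a positive operator, it decreases monotonically with $V$. Replacing $V$ by $V'$ thus changes $\log Z_P$ by at most $N^{-\gamma}/4$, regardless of the sign cancellations.

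Within a fine grid cell, the weight depends on a coordinate only through the free propagators. These are entire and bounded in a unit strip about the real axis. Gauss--Legendre quadrature with $\lceil\Lambda\rceil$ nodes per direction in each fine cell has error $e^{-c\Lambda}$ relative to this bound~\cite{Trefethen}. Replacing the $3NP$ integrals one at a time gives a total absolute error $e^{O(N\log N)-c\Lambda}$, which is negligible. The quadrature weights are positive and preserve the volume, so irregular configurations remain negligible.

Regular configurations have no coincident beads on a slice, so the factorials cancel against the labelings. We are left with a finite sum over \emph{diagrams}, i.e., sets of beads on $N^{O(1)}$ nodes together with their links. It suffices to sum over any family of diagrams that includes all regular ones.

\subsection{Sparse planes}

A \emph{box} is now a product of three periodic intervals made of whole leaves. For a box $B$ and a plane $Y$ of the leaf grid, define the count $c(B,Y)$ as follows. Each bead in $B$ contributes one if its leaf touches $Y$, and one for each of its two links that crosses $Y$. This count is additive in $B$.

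A box that is not a leaf is split across its longest side, at the interior plane of smallest count. If that side is a full period, we use the two planes of smallest count. Ties are broken in a fixed order. Starting from $\T$, this assigns a unique tree of boxes to each diagram.

For a regular diagram, every chosen plane satisfies
\begin{equation}\label{eq:sparse}
c(B,Y)\le n_*=C\sqrt{\Lambda L}=O\big(N^{2/3}\log^{1/2}N\big)\ .
\end{equation}
To prove this, let $s$ be the longest side of $B$ and $n_B$ its number of beads. Take $\varphi\ge0$ with $\varphi=1$ within distance $1/2$ of $B$, $\int\varphi\le Cs^3$, and $\int|\nabla\varphi|^2\le Cs$. Using it in Eq.~(\ref{eq:norm}) on each slice, with $W\le\Lambda$, gives $n_B\le C(s^3+\sqrt{\Lambda s})$.

If $s^3\le\sqrt{\Lambda s}$, then $c(B,Y)\le3n_B\le n_*$ for every plane. Otherwise $n_B\le Cs^3$. A link crosses at most $1+|\Delta|$ parallel planes, so Cauchy--Schwarz bounds the sum of the counts of the candidate planes by $C(n_B+\sqrt{n_B\Lambda})$. There are at least $s/4$ candidates. The chosen counts are thus at most $C(s^2+\sqrt{\Lambda s})\le n_*$, where we used $L^3\le CN$.

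\subsection{Summation over boxes}

A \emph{partial diagram} in $B$ is a set of beads in $B$, at most $N$ per slice, each with an incoming and an outgoing link. Links with both ends in $B$ must be consistent. Its weight contains all factors that involve only $B$:
\begin{itemize}
\item the quadrature and one-body factors of its beads;
\item the links and near pairs with both ends in $B$;
\item the partner terms with both cubes contained in $B$;
\item a factor $-1$ for each closed loop.
\end{itemize}
Its \emph{record} lists:
\begin{enumerate}
\item the beads whose leaves are adjacent to a leaf outside $B$;
\item the links with exactly one end in $B$, and which of them are joined by chains inside $B$;
\item all counts $c(B,Y)$, and the number of beads of each spin on each slice;
\item on each slice, the contribution of $B$ to $\mu_A$, for every dyadic cube $A$ that meets $B$ and for which $A$ or one of its partners is not contained in $B$.
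\end{enumerate}
We discard records with more than $6n_*$ beads and links in items 1 and 2. A regular diagram is never discarded. Indeed, each such bead or link is counted by one of the at most six planes bounding $B$. Each of these planes was chosen for an ancestor of $B$ in the tree, so Eq.~(\ref{eq:sparse}) applies.

Items 1 and 2 take $O(n_*\log N)$ bits, and item 3 takes $O(L\log N)$ bits. In item 4, the cubes of side $s$ lie within $O(s)$ of a face of $B$, so there are $O(L^2/s^2)$ of them. Summing over the dyadic sizes gives $O(L^2\log^4N)$ bits. The number of records is therefore
\begin{equation}
\mathcal R=\exp\big[O(N^{2/3}\log^4N)\big]\ .
\end{equation}

For each of the polynomially many boxes, in order of increasing volume, we tabulate the total weight of the partial diagrams with each record. In a leaf, all beads appear in item 1, so direct enumeration costs $e^{O(n_*\log N)}$.

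For a larger box, we loop over its splits $B=B_1\cup B_2$ and over pairs of records of $B_1$ and $B_2$. We accept a pair if its links between $B_1$ and $B_2$ agree and if its added counts select this very split. The two records determine the record of $B$. They also determine all new factors: the connecting links, the near pairs across the split, the newly contained partner terms, and the newly closed loops. We multiply these factors by the two table entries and add the product to the entry for $B$.

The split is fixed by the counts. By induction, each partial diagram is therefore included exactly once, unless a record in its tree was discarded. For $B=\T$, we sum the entries with the prescribed bead numbers and multiply by $(-1)^N$. The result contains every regular diagram once, together with a subset of the irregular ones.

This takes $N^{O(1)}\mathcal R^2$ operations. All factors and partial sums are bounded by $\exp(N^{O(1)})$, so $N^{O(1)}$ bits of precision make the rounding errors negligible compared with $Z_P\ge e^{-CN}$. The total error in $\log Z_P$ is below $N^{-\gamma}$ for large $N$, which proves Theorem 3. $\square$

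\end{document}
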